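# LIMITS OF EXACT SIMULATION IN QUANTUM ZERO KNOWLEDGE

Claude

*Autonomous unpublished manuscript*

We show that, relative to a classical oracle, statistical zero knowledge cannot be made *perfect* against quantum verifiers. The separation allows any number of rounds, quantum messages, and simulators that know the verifier's code and run in expected polynomial time. Without an oracle, we show that perfect black-box simulation is possible only for problems in PP. The obstruction is the verifier's quantum auxiliary input: when that input is classical, every problem in QSZK has a proof that can be simulated exactly in expected polynomial time.

**1. Introduction.** Whether the error of a zero-knowledge simulator can always be removed is a basic question about interactive proofs. In this paper we answer it for quantum verifiers, as far as relativizing arguments can.

Let $\Phi_x$ be the channel that takes the auxiliary input of a verifier to its final state, when it interacts with the honest prover on a yes-instance $x$. Let $\Phi'_x$ be the channel produced by a simulator, which has no access to the prover. Statistical zero knowledge asks that $\|\Phi_x-\Phi'_x\|_\diamond$ be negligible. Perfect zero knowledge asks that

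$$\Phi'_x=\Phi_x. \tag{1}$$

With simulators of polynomial worst-case running time, the resulting classes are QSZK and QPZK; see [21] and [13]. The original classical definition [10] bounds only the *expected* running time. We write $\mathrm{QPZK_E}$ for the class defined by (1) under this more generous convention.

Both perfect classes contain BQP, and QSZK lies in PSPACE, so an unconditional proof that they miss part of QSZK is out of reach. For classical verifiers and worst-case simulation, [5] shows that perfect zero knowledge lies in PP and gives an oracle relative to which the classical statistical class SZK does not. To our knowledge no such result was available for quantum verifiers under either convention. The black-box impossibility results of [12] and [6] concern a constant number of rounds. It is proved in [13] that QPZK equals its honest-verifier version, and the question of whether its proofs can be made perfectly complete is left open there.

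Our main result is a classical oracle relative to which

$$\mathrm{SZK}\not\subseteq\mathrm{QPZK_E}.$$

In particular, $\mathrm{QPZK}\ne\mathrm{QSZK}$ relative to this oracle. The difficulty is the expected running time. A simulator that is stopped early is no longer exact, so the equality tests used in [5] are lost. In fact no argument that considers only the honest verifier can succeed, because we also show that all of QSZK admits exact simulation of that verifier. What survives the truncation is an algebraic property. Every run that has halted must depend *linearly* on each move of the verifier, however often the verifier was rewound.

Section 2 sets up the linear description of provers. In Section 3 we construct a verifier that tests a simulator for linearity, and deduce the PP bound for black-box simulation. The oracle separation is in Section 4. Section 5 gives the exact simulator for classical auxiliary input, and Section 6 answers the question on perfect completeness negatively, relative to an oracle. We close (Section 7) with the limits of these results.

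**2. A linear description of provers.** All problems are promise problems. Circuits consist of NOT, Toffoli, Hadamard and controlled-$i$-phase gates, a gate set admitted in [13], together with oracle gates where there is an oracle.

A circuit with an even number of Hadamard gates has an exact controlled version. When the control is off, all its Hadamard gates are diverted to one ancilla, which ends where it began, and the other gates are controlled in the usual way. The number can always be made even with an idle qubit. We use this without comment, and suppress ancillas that begin and end in $|0\rangle$.

A protocol has $m$ rounds and a message register $\mathsf M$ of $\ell$ qubits, where $m$ and $\ell$ are polynomially bounded in $|x|$. Put $N=2^\ell$. In round $j$ the prover acts on $\mathsf M$ and its private space. The verifier then applies a unitary $U_j$ to $\mathsf M$ and its own register $\mathsf V$. Any protocol takes this form after dummy messages are added. The honest verifier $V=(V_1,\dots,V_m)$ is a uniform polynomial-size circuit that starts from $|0\rangle$ and accepts according to a projector $\Pi_{\rm acc}$ on one qubit of $\mathsf V$.

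A *simulator* is a Turing machine that can apply gates, measure qubits and read the outcomes. Its running time is therefore a random variable. A problem is in $\mathrm{QPZK_E}$ if it has an honest verifier $V$ and a prover $P$ that satisfy the next two conditions.

CONDITION 1. On yes-instances $P$ makes $V$ accept with probability at least $2/3$. On no-instances no prover makes $V$ accept with probability above $1/3$.

CONDITION 2. Let $U$ be any uniform polynomial-size verifier whose register consists of an auxiliary input and a workspace set to $|0\rangle$. There are a simulator $S$ and a polynomial $p$ such that, on every yes-instance $x$, equation (1) holds and $S$ has expected running time at most $p(|x|)$ on every auxiliary state.

We now regard a verifier as a sequence $U=(U_1,\dots,U_m)$ together with a unit vector $\psi$ in $\mathsf V$, with no restriction on efficiency. For $\alpha=(b_1,a_1,\dots,b_m,a_m)\in\{0,\dots,N-1\}^{2m}$ define the operator

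$$U_\alpha=\langle a_m|U_m|b_m\rangle\cdots\langle a_1|U_1|b_1\rangle$$

on $\mathsf V$, the matrix elements being taken on $\mathsf M$. Unitarity gives $\sum_\alpha\|U_\alpha\psi\|^2=N^m$.

An *array* is a family $c=(c_{z,\alpha})$ of complex numbers, with $z$ in a finite set. Put

$$c[U]=\sum_{z,\alpha}c_{z,\alpha}\,|z\rangle\otimes U_\alpha\psi,\qquad \|c\|_*=\sup_{U,\psi}\|c[U]\|.$$

By the Cauchy–Schwarz inequality,

$$\|c[U]\|\le N^{m/2}\|c\|_2. \tag{2}$$

Every prover, once purified, has an array $r$ such that $r[U]$ is the final state of its interaction with any $U$. Here $z$ labels a basis of everything outside $\mathsf V$. Thus $\|r\|_*=1$. We need the converse, which is a form of the duality theorem of Gutoski and Watrous [11].

PROPOSITION 1 (Duality). *Let $c$ be an array.*

(i) *The supremum $\|c\|_*$ is attained by a verifier with $2m\ell$ qubits and $\psi=|0\rangle$.*

(ii) *There is a prover, with array $r$, such that $\|\Pi\,c[U]\|\le\|c\|_*\,\|\Pi\,r[U]\|$ for every verifier $U$ and every projector $\Pi$ on $\mathsf V$.*

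(iii) *Suppose that each round of $U'$, after its fresh ancillas are traced out, is within diamond distance $\varepsilon$ of the same round of $U$. Then $\|c[U']\|^2\ge\|c[U]\|^2-m\varepsilon\|c\|_*^2$.*

The proof is given in the Appendix. By (ii) and Condition 1, every array satisfies, on a no-instance,

$$\|\Pi_{\rm acc}\,c[V]\|^2\le\tfrac13\|c\|_*^2. \tag{3}$$

**3. The stack verifier.** In this section Condition 2 is replaced by its black-box form.

CONDITION 2′. One simulator $S$ and one polynomial $p$ work for all polynomial-size verifiers and all initial states of $\mathsf V$. The simulator acts on $\mathsf M$ and on its own workspace. It affects $\mathsf V$ only through calls to the $U_j$ and $U_j^\dagger$, which may be controlled and count as one step each.

Such a simulator applies a linear combination of long words in the $U_j$ and $U_j^\dagger$. If this combination is given by an array, then (3) limits what it achieves on a no-instance. That is a statement about all verifiers, including inefficient ones. We show that a single efficient verifier decides it.

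3.1. *Constructing the verifier.* Call $U$ *involutive* if $U_j^2=I$ for all $j$. Any verifier can be made involutive. Add one qubit in state $|0\rangle$ for each round, and let

$$\widehat U_j=|1\rangle\langle0|_j\otimes U_j+|0\rangle\langle1|_j\otimes U_j^\dagger .$$

Then $c[\widehat U]$ equals $c[U]$, apart from a fixed factor $|1\cdots1\rangle$.

The stack verifier records the calls made to it, and the operators applied to $\mathsf M$ between them, and it cancels a call that is immediately repeated. Recording queries in a quantum register is the idea behind the compressed oracle of [22] and the path-recording oracle of [16]. Here the record has to be exact, and it has to represent a unitary with an arbitrary private memory.

Fix a depth $T\ge m$. The register $\mathsf V$ holds a string $g=g_1\cdots g_k$ over $\{1,\dots,m\}$, of variable length $k\le T$, and cells

$$\mathsf B_0,\ (\mathsf A_1,\mathsf B_1),\ \dots,\ (\mathsf A_T,\mathsf B_T)$$

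of $\ell$ qubits each. Initially $g$ is empty, $\mathsf B_0$ holds $|0\rangle$, and every pair holds $\Omega=N^{-1/2}\sum_a|a\rangle|a\rangle$. For a matrix $X$ write $\Omega_X=(I\otimes X)\Omega$. As $X$ runs over the $N^2$ Pauli operators, these vectors form the Bell basis of a pair. The unitary $W_j$ acts as follows. Steps 2 and 3 describe a permutation of basis vectors, with the pairs written in the Bell basis, and nothing is measured.

STACK VERIFIER, ROUND $j$

1. SWAP $\mathsf M$ WITH $\mathsf B_k$.
2. LET $t\le k$ BE MAXIMAL SUCH THAT $g_i=j$ AND PAIR $i$ HOLDS $\Omega$ FOR ALL $k-t<i\le k$.
3. IF $t$ IS ODD, DELETE THE LAST LETTER OF $g$. IF $t$ IS EVEN, $k<T$ AND PAIR $k+1$ HOLDS $\Omega$, APPEND $j$ TO $g$.
4. SWAP $\mathsf M$ WITH $\mathsf B_k$, FOR THE NEW VALUE OF $k$.

Appending raises $t$ by one and deleting lowers it by one. Hence steps 2 and 3 define an involution that is computable in polynomial time; bit patterns that encode no string are left fixed. Such an involution has an exact polynomial-size reversible circuit, and the change to the Bell basis uses only Hadamard and controlled-NOT gates. So $W=(W_1,\dots,W_m)$ is an involutive verifier of size polynomial in $T$ and $\ell$.

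3.2. *Universality.* Let $F$ be the swap in step 1. For a string $g$ of length $k$, a basis vector $|b\rangle$ and matrices $X_1,\dots,X_k$, put

$$[b;g;X_1,\dots,X_k]=F\Big(|g\rangle\otimes|b\rangle_{\mathsf B_0}\otimes\Omega_{X_1}\otimes\cdots\otimes\Omega_{X_k}\otimes\Omega^{\otimes(T-k)}\otimes|0\rangle_{\mathsf M}\Big).$$

Let $\mathcal H$ be the span of these vectors. Those in which every $X_i$ is a Pauli operator form an orthonormal basis of $\mathcal H$. For an involutive verifier $(U,\psi)$ define

$$D_U[b;g;X_1,\dots,X_k]=X_kU_{g_k}\cdots X_1U_{g_1}\big(\psi\otimes|b\rangle\big), \tag{4}$$

where each $X_i$ acts on $\mathsf M$. Both sides are linear in each $X_i$, so (4) defines a linear map on $\mathcal H$. It need not be a contraction.

PROPOSITION 2 (Universality). *The space $\mathcal H$ is invariant under every $W_j$ and every operator $X$ on $\mathsf M$. Moreover $D_UX=XD_U$, and $D_UW_j=U_jD_U$ on the vectors with $k<T$.*

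PROOF. An operator $X$ on $\mathsf M$ replaces $X_k$ by $XX_k$, or $|b\rangle$ by $X|b\rangle$ if $k=0$. This gives the claims about $X$. On a Pauli basis vector with $k<T$, the map $W_j$ either appends the letter $j$ with the matrix $I$, or deletes a final letter $j$ whose matrix is $I$. Both operations multiply the right-hand side of (4) by $U_j$, the second because $U_j^2=I$. A basis vector with $k=T$ is either shortened in the same way or left fixed. □

Thus the run of a black-box algorithm against any involutive verifier is a linear image of its run against $W$. A real prover always leaves $g=12\cdots m$, and so an exact simulator must do the same whenever it halts.

THEOREM 1. *A problem that has a proof system satisfying Conditions 1 and 2′ is in* PP. *This holds relative to every classical oracle.*

The Appendix contains the proof. With the oracle of [5], Theorem 1 already excludes perfect black-box simulation for SZK.

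**4. Simulators that inspect the verifier.** A simulator that can act on $\mathsf V$ is not constrained by the stack verifier, since it can write the correct string itself. We therefore use a superposition of exponentially many verifiers, selected by the auxiliary input. A superposition of two verifiers, one honest and one aborting, is used for a different purpose in [6].

4.1. *The oracle.* The oracle has two parts. The first gives the bits of functions $f_n:\{0,1\}^n\to\{0,1\}^n$, for $n\ge3$. Call $f_n$ *good* if it differs from a permutation at no more than $2^{n/2}$ points. Every $f_n$ will be either good or two-to-one, and we set

$$L=\{1^n: f_n\text{ is good}\}.$$

The image under $f_n$ of the uniform distribution is within $2^{-n/2}$ of uniform in the first case, and at distance $1/2$ in the second. Hence $L\in\mathrm{SZK}$ relative to the oracle, by the protocols of [18]. The slack in the definition of a good function is there for the following elementary fact.

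PROPOSITION 3. *A polynomial of degree at most $d$ that vanishes on a Hamming ball of radius $d$ in a Boolean cube vanishes on the whole cube.*

PROOF. Complement variables so that the centre is $0$, and make the polynomial multilinear. If it is nonzero, take a monomial of least degree with a nonzero coefficient. The value at the indicator vector of that monomial is this coefficient, a contradiction. □

The second part of the oracle is a Boolean table $Y(n,w,j,\cdot)$, from which a verifier reads its moves. To turn tables into unitaries we use the solution of the unitary synthesis problem, obtained in [17] for constant error and given for arbitrary accuracy in [4]:

*There are oracle circuits $C_{u,\varepsilon}$, generated in time polynomial in $u$ and $1/\varepsilon$, such that for every unitary on $u$ qubits some Boolean oracle makes $C_{u,\varepsilon}$ implement it within diamond distance $\varepsilon$.*

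The statement is approximate, so it does not depend on the choice of universal gate set.

4.2. *The keyed verifier.* Fix an honest verifier $V$ and the input $1^n$. The auxiliary input of the *keyed verifier* is a key register of $2m\ell+n+1$ qubits, and its moves are $U_j=\sum_w|w\rangle\langle w|\otimes U_j^w$.

KEYED VERIFIER, ROUND $j$

1. IF $w=0$, STORE THE INCOMING MESSAGE IN A FRESH CELL AND RETURN HALF OF A FRESH COPY OF $\Omega$.
2. IF $w=1$, APPLY $V_j$.
3. IF $w\ge2$, APPLY $C_{(2m+1)\ell,\,1/(10m)}$, WITH ORACLE $Y(n,w,j,\cdot)$ AND FRESH ANCILLAS, TO $\mathsf M$ AND A FIXED BLOCK OF $2m\ell$ QUBITS.

This is a uniform polynomial-size verifier. We call the keys $w\ge2$ *free*. Their number $J$ is at least $N^{2m}2^n$. For the key $0$ we have

$$U^0_\alpha|0\rangle=N^{-m/2}|\alpha\rangle, \tag{5}$$

where the vectors $|\alpha\rangle$ are orthonormal and do not depend on the oracle.

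Exactness forces one array to describe the simulator on all keys at once, and by (5) this array can be read off from the key $0$. Proposition 3 carries the description over from good functions to two-to-one functions. There the key $1$, together with (3), shows that the array has norm greater than one. Finally we store under a free key a verifier that attains this norm, and obtain a probability greater than one.

THEOREM 2. *There is a classical oracle relative to which $L\in\mathrm{SZK}$ and $L\notin\mathrm{QPZK_E}$.*

The details are in the Appendix. Unitary synthesis is needed only to make the oracle classical. If the oracle may supply the unitaries $U_j^w$ directly, the same proof works without it.

**5. Exact simulation with classical auxiliary input.** Both proofs above depend on an auxiliary state that the simulator cannot prepare again. We now show that this dependence is necessary.

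We use the following consequence of the completeness, complementation and polarization theorems of [20]. For every problem in QSZK one can compute from $x$, in polynomial time, circuits that prepare pure states $\psi_0,\psi_1$ on registers $(\mathsf A,\mathsf B)$. Writing $\rho_0,\rho_1$ for their marginals on $\mathsf A$, and

$$\sigma=\tfrac12(\rho_0+\rho_1),\qquad\Delta=\tfrac12(\rho_0-\rho_1),$$

we have

$$\|\Delta\|_1\le\tfrac14\ \text{ on yes-instances},\qquad\|\Delta\|_1\ge1-2^{-|x|}\ \text{ on no-instances}. \tag{6}$$

Let $s$ be a polynomial bound on the number of gates and qubits in these circuits.

5.1. *A correction with small weight.* We cancel the difference between the two marginals by a correction that is expensive but rarely needed. A rare brute-force step is also used in [9] to make approximate samplers exact. Here the error of one copy is far too large for this. We exploit the fact that the correction for $q$ copies factorizes, so that its weight falls exponentially in $q$ while its cost grows linearly.

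PROPOSITION 4 (One copy). *There is a constant $\kappa$ with the following property. If $\|\Delta\|_1\le1/4$, there is a Hermitian matrix $\Gamma$ such that $\tau_0=\Gamma+2\Delta$ and $\tau_1=\Gamma-2\Delta$ are states, and each can be prepared exactly from the two circuits in expected time at most $2^{\kappa s}$.*

This is proved in the Appendix.

Put $q=\lceil\kappa s\rceil+3$. Following the XOR construction of [18] and [20], define for $e\in\{0,1\}$

$$\Xi_e=2^{-(q-1)/2}\sum_{e_1\oplus\cdots\oplus e_q=e}|e_1\cdots e_q\rangle\otimes\psi_{e_1}\otimes\cdots\otimes\psi_{e_q}.$$

This state has an exact polynomial-size circuit. Let $\mathsf A'$ consist of the $q$ copies of $\mathsf A$, and let $\mathsf B'$ be the rest. Let $\xi_e$ be the marginal of $\Xi_e$ on $\mathsf A'$, and let $\eta_e$ be the average of $\tau_{e_1}\otimes\cdots\otimes\tau_{e_q}$ over the strings of parity $e$. Expanding the products gives

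$$\xi_e=\sigma^{\otimes q}+(-1)^e\Delta^{\otimes q},\qquad\eta_e=\Gamma^{\otimes q}+(-1)^e2^q\Delta^{\otimes q}.$$

Hence $\xi_e+2^{-q}\eta_{1-e}$ does not depend on $e$. With $\delta=1/(2^q+1)$, the two states

$$\theta_e=(1-\delta)\,|\Xi_e\rangle\langle\Xi_e|+\delta\,\eta_{1-e}\otimes|0\rangle\langle0|_{\mathsf B'} \tag{7}$$

therefore have *exactly* the same marginal $\omega$ on $\mathsf A'$. Each can be prepared in expected polynomial time, since the second term contributes $O(\delta q2^{\kappa s})=O(q)$ to the mean cost.

5.2. *The protocol and its simulator.* We use the three-message protocol of [20] with a one-bit challenge, changing only the prover.

The prover prepares a purification of $\omega$ and sends $\mathsf A'$. The verifier replies with a uniform bit $e$, which the prover measures. By the unitary equivalence of purifications, the prover can act on its own space so that $(\mathsf A',\mathsf B')$ is in state $\theta_e$. It does so and sends $\mathsf B'$. The verifier measures the projector onto $\Xi_e$. This is carried out twice in sequence, and the verifier accepts if both tests succeed.

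EXACT SIMULATOR

1. START THE VERIFIER FROM ITS CLASSICAL AUXILIARY INPUT.
2. DRAW UNIFORM BITS $e,e'$ AND PREPARE $\theta_e\otimes\theta_{e'}$.
3. RUN THE TWO EXECUTIONS, TAKING THE PROVER'S MESSAGES FROM THESE STATES AND MEASURING THE CHALLENGES.
4. IF THE CHALLENGES WERE $(e,e')$, OUTPUT THE VERIFIER'S REGISTER. OTHERWISE GO TO 1.

THEOREM 3. *Every problem in* QSZK *has a proof system that satisfies Condition 1, and satisfies Condition 2 for all quantum verifiers whose auxiliary input is classical.*

We complete the proof in the Appendix.

The construction also applies to the language $L$ of Theorem 2. Take $\rho_0$ to be the law of $n$ independent values of $f_n$ at uniform points, and $\rho_1$ to be uniform; then (6) holds for large $n$. So, relative to a single oracle, $L$ has a perfect zero-knowledge proof for classical auxiliary input and has none for quantum auxiliary input. In particular, the equivalence of honest and general verifiers proved in [13] has no relativizing extension to expected polynomial time.

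**6. Worst-case simulation and perfect completeness.** For QPZK itself the honest verifier gives enough information, and the argument of [5] adapts directly. Recall that a problem is in $\mathrm{C_=P}$ if some GapP function is zero on its yes-instances and nonzero on its no-instances.

PROPOSITION 5. *Relative to every classical oracle, $\mathrm{QPZK}\subseteq\mathrm{PP}$, and every problem with a perfectly complete* QPZK *proof is in $\mathrm{C_=P}$. Relative to some oracle, there is a language in* QPZK *with no perfectly complete* QPZK *proof.*

PROOF. We have polynomial-size circuits for states $\sigma_1,\dots,\sigma_m$ on $(\mathsf V,\mathsf M)$ which, on yes-instances, are the views of $V$ after the moves of the prover [13]. Let

$$\beta=\big\|\mathrm{Tr}_{\mathsf M}\sigma_1-|0\rangle\langle0|\big\|_2^2+\sum_{j<m}\big\|\mathrm{Tr}_{\mathsf M}\big(\sigma_{j+1}-V_j\sigma_jV_j^\dagger\big)\big\|_2^2,$$

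and let $\gamma=\mathrm{Tr}\,(\Pi_{\rm acc}V_m\sigma_mV_m^\dagger)$. On yes-instances $\beta=0$ and $\gamma\ge2/3$. On any instance with $\beta=0$, the unitary equivalence of purifications gives a prover that realizes $\sigma_1,\dots,\sigma_m$ in turn. Thus on no-instances $\beta>0$ or $\gamma\le1/3$.

The swap test expresses each Hilbert–Schmidt inner product through an acceptance probability. Hence $2^h\beta$ and $2^h\gamma$ are GapP functions for some polynomial $h$ [8]. The GapP function

$$2^h(2\gamma-1)-2^{2h+1}\beta \tag{8}$$

is positive exactly when $\beta=0$ and $\gamma>1/2$, which gives membership in PP. Under perfect completeness, $2^h(\beta+1-\gamma)$ gives membership in $\mathrm{C_=P}$.

Finally, $\mathrm{BPP}\subseteq\mathrm{QPZK}$, while $\mathrm{BPP}\not\subseteq\mathrm{C_=P}$ relative to an oracle (cf. [19]). To see the latter, consider the problem of deciding whether a table of $2^n$ oracle bits has at least two thirds ones or at most one third. A GapP function is a polynomial of degree $n^{O(1)}$ in these bits. If it vanishes on all tables of the first kind then, for large $n$, it vanishes on all tables by Proposition 3. So each GapP machine fails at every large length on some table, and the machines can be defeated one at a time. □

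**7. Scope and conclusions.** Expected running time removes the simulation error from all of QSZK when the verifier can be restarted. When the verifier may hold an unknown quantum state, no relativizing method removes the error, and no black-box simulator does so unless $\mathrm{QSZK}\subseteq\mathrm{PP}$.

Three restrictions should be noted. First, the prover supplied by Proposition 1 is inefficient. Our negative results therefore concern proofs, and do not conflict with perfect zero-knowledge *arguments* such as those of [7]. Second, the running time of our simulators is observed, as in [6]. We make no claim about the more permissive model of [15], in which running times may remain in superposition. Third, Theorem 3 has constant soundness error, since its simulator guesses all the challenges at once.

We do not know whether $\mathrm{QPZK_E}=\mathrm{QPZK}$, even for black-box simulators.

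## APPENDIX

PROOF OF PROPOSITION 1 (Duality). (i) Let $E_j$ be the span of the vectors

$$\langle a_j|U_j|b_j\rangle\cdots\langle a_1|U_1|b_1\rangle\psi,$$

with $E_0$ spanned by $\psi$. Then $\dim E_j\le N^{2j}$, and $U_j$ maps $E_{j-1}\otimes\mathsf M$ isometrically into $E_j\otimes\mathsf M$. Embed each $E_j$ isometrically in the space of $2m\ell$ qubits, sending $\psi\in E_0$ to $|0\rangle$, and extend the resulting isometries to unitaries. This preserves $\|c[U]\|$. The supremum is now over a compact set, so it is attained.

(ii) Regard each row $c_z$ as a column vector indexed by $\alpha$, and put $Q_c=\sum_zc_zc_z^\dagger$. Then

$$\|\Pi\,c[U]\|^2=\mathrm{Tr}(Q_cG),\qquad G_{\alpha\alpha'}=\langle U_\alpha\psi,\Pi U_{\alpha'}\psi\rangle, \tag{9}$$

and $G$ is positive semidefinite. The operators $Q_r$, for provers $r$, are the *strategies* of [11], and verifiers are its co-strategies.

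We use two facts from [11]. If $0\le Q\le Q_r$, then $Q$ represents one outcome of a final measurement made by that prover. By Theorem 9 there, the largest probability with which a verifier can force this outcome is the least $\lambda$ such that $Q\le\lambda Q_{r'}$ for some prover $r'$.

The prover that sends maximally mixed messages and ignores the replies has $Q_r=N^{-m}I$. Both facts therefore apply to a small positive multiple of $Q_c$. By homogeneity, some prover $r$ satisfies

$$Q_c\le\|c\|_*^2\,Q_r .$$

Together with (9) this proves (ii).

(iii) We may assume $\|c\|_*>0$. By the last inequality, $\|c[U]\|^2/\|c\|_*^2$ is the probability of an outcome observed by a fixed prover. Replacing the $m$ rounds of the verifier one at a time changes this probability by at most $m\varepsilon$. □

PROOF OF THEOREM 1. Let $T=\max\{12p(|x|),m\}$ and stop $S$ after $T$ steps. Deferring its measurements gives a uniform polynomial-size unitary circuit on a workspace $\mathsf Z$ and on $\mathsf M$, both starting in $|0\rangle$. This circuit has $T$ slots, in each of which at most one call to the verifier is made under the control of $\mathsf Z$. For a verifier $U$, let $\Psi_U$ be its final vector projected on the event, recorded in $\mathsf Z$, that $S$ has halted. On every instance,

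$$\|\Psi_U\|\le1 .$$

Let $W$ be the stack verifier of depth $T$. The initial vector of $(\mathsf V,\mathsf M)$ is the basis vector of $\mathcal H$ with $b=0$ and $g$ empty, and $D_U$ sends it to $\psi\otimes|0\rangle$. Before the $i$th slot the length of $g$ is at most $i-1<T$. Proposition 2, applied gate by gate, gives

$$\Psi_U=(I_{\mathsf Z}\otimes D_U)\Psi_W \tag{10}$$

for every involutive $U$, efficient or not.

Let $\beta$ be the squared norm of the component of $\Psi_W$ on which $g\ne12\cdots m$, and let $\gamma=\|\Pi_{\rm acc}\Psi_{\widehat V}\|^2$.

*Yes-instances.* In a real interaction with $W$, every round has $t=0$ and appends its own index. So the final string is $12\cdots m$ with certainty, and Condition 2′ gives $\beta=0$. The verifier $\widehat V$ accepts with the same probability as $V$. By Markov's inequality, $S$ fails to halt within $T$ steps with probability at most $1/12$. Hence $\gamma\ge2/3-1/12=7/12$.

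*No-instances.* Suppose that $\beta=0$. Then $\Psi_W$ is a combination of vectors $|z\rangle\otimes[b;12\cdots m;X_1,\dots,X_m]$. Expanding (4) in the basis of $\mathsf M$, the component along $|y\rangle_{\mathsf M}$ of $D_U[b;12\cdots m;X_1,\dots,X_m]$ is

$$\sum_\alpha\langle y|X_m|a_m\rangle\langle b_m|X_{m-1}|a_{m-1}\rangle\cdots\langle b_2|X_1|a_1\rangle\langle b_1|b\rangle\;U_\alpha\psi .$$

The scalar coefficients do not depend on $(U,\psi)$. By (10) there is therefore one array $c$, with rows indexed by $(z,y)$, such that $\Psi_U=c[U]$ for all involutive $U$. For an arbitrary verifier, $\|c[U]\|=\|c[\widehat U]\|\le1$. Thus $\|c\|_*\le1$, and (3) gives $\gamma\le1/3$.

Both $\beta$ and $\gamma$ are acceptance probabilities of uniform polynomial-size circuits. If $h$ bounds the number of their Hadamard gates, then $2^h\beta$ and $2^h\gamma$ are GapP functions [8]. The function (8) is positive on yes-instances and negative on no-instances, so the problem is in PP. No step is affected by the presence of oracle gates. □

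PROOF OF THEOREM 2. Enumerate the triples $(V,S,p)$, where $V$ is a uniform polynomial-size oracle verifier, $S$ is a candidate simulator for its keyed verifier, and $p$ is a polynomial. At each stage we fix finitely many oracle bits so that one triple fails, whatever the prover and whatever the remaining bits.

At a given stage choose $n$ large, with no bit of $f_n$ or $Y(n,\cdot)$ yet fixed. Put $T=12p(n)$. Stop $S$ on input $1^n$ after $T$ steps and defer its measurements. The resulting circuit makes $T'=n^{O(1)}$ queries.

This circuit, $V$ and the keyed verifier can reach only finitely many oracle bits. Among those not yet fixed and belonging to lengths other than $n$, complete each function concerned as the identity and set the entries of $Y$ to zero. The same defaults apply to everything that no stage fixes. It remains to choose $f=f_n$ and the reachable part of $Y(n,\cdot)$, which we call $Y$.

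Let $\Psi_w(f,Y)$ be the final vector of the circuit on auxiliary input $|w\rangle$, projected on the event that $S$ has halted. It lies in $\mathsf Z\otimes\mathsf V$, where $\mathsf Z$ comprises everything other than the output. Its norm is at most one. Define an array $c=c(f,Y)$ and a number $\gamma=\gamma(f,Y)$ by

$$c_{z,\alpha}=N^{m/2}\,\big(\langle z|\otimes\langle0|_{\rm key}\otimes\langle\alpha|\big)\Psi_0,\qquad\gamma=\|\Pi_{\rm acc}\Psi_1\|^2. \tag{11}$$

Suppose that $f$ is good and that the triple satisfies Conditions 1 and 2 with some prover. Markov's inequality gives $\gamma\ge7/12$, as before. We claim that also, up to the order of the tensor factors,

$$\Psi_w=|w\rangle\otimes c[U^w]\qquad\text{for every key }w, \tag{12}$$

where $U^w$ starts from $|0\rangle$.

Indeed, if the prover has array $r$, then the real channel has Kraus operators

$$R_y:\ |w\rangle\mapsto|w\rangle\otimes\sum_\alpha r_{y,\alpha}U^w_\alpha|0\rangle .$$

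The runs of $S$ that halt within $T$ steps form a completely positive map with Kraus operators $K_z:|w\rangle\mapsto\langle z|\Psi_w$. The later runs form another completely positive map, and the two add up to the real channel. So the Choi matrix of the first map is dominated by that of the real channel, and every $K_z$ is a linear combination of the $R_y$. This proves (12) for some array independent of $w$. Taking $w=0$ and using (5) identifies that array with (11).

The triple is therefore defeated if we can choose $(f,Y)$ so that one of the following holds:

(a) $f$ is good and (12) fails;

(b) $f$ is good and $\gamma<7/12$;

(c) $f$ is two-to-one and some prover makes $V$ accept with probability above $1/3$.

Each of these depends only on the bits fixed at this stage. Assume that no choice achieves any of them.

*Step 1.* Fix $Y$. Amplitudes of a query circuit are polynomials in the oracle bits, of degree at most the number of queries [2]. So every coordinate of the difference of the two sides of (12) is a polynomial of degree at most $d=n^{O(1)}$ in the bits of $f$, with $d$ independent of $Y$. For large $n$ we have $d\le2^{n/2}$, and every table within Hamming distance $d$ of the identity function is good. Since (a) never occurs, Proposition 3 shows that (12) holds for *all* $f$ and all $Y$.

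*Step 2.* Take $Y=0$. Since (b) never occurs, $\gamma(f,0)\ge7/12$ for every permutation $f$. Distinguishing permutations of $\{0,1\}^n$ from two-to-one functions with constant advantage requires $\Omega(2^{n/3})$ quantum queries ([1], and [14] for this size of range). Now $\gamma$ is the acceptance probability of a circuit with $T'$ queries. For large $n$ there is hence a two-to-one $f$ with $\gamma(f,0)>1/2$. Fix this $f$, and put $c=c(f,0)$.

By (12) for the key $1$, we have $\|\Pi_{\rm acc}\,c[V]\|^2>1/2$. Since (c) does not occur, (3) applies and gives

$$\|c\|_*^2>3/2 .$$

Let $U^*$ attain $\|c\|_*$, as in Proposition 1(i).

*Step 3.* For a free key $w$, let $Y_w$ be zero except in the rows $(n,w,j,\cdot)$, $1\le j\le m$, which hold synthesis oracles for the $U_j^*$. With this table, Proposition 1(iii) gives

$$\|c[U^w]\|^2\ge\tfrac9{10}\|c\|_*^2>1.35 . \tag{13}$$

We choose $w$ by the hybrid argument of [3]. Consider the run on the key $0$ with oracle $(f,0)$. Let $\mu_{i,w}$ be the squared norm of the component of the $i$th query that addresses the rows of $w$. Then $\sum_w\mu_{i,w}\le1$ and

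$$\|\Psi_0(f,Y_w)-\Psi_0(f,0)\|\le2\sum_{i\le T'}\sqrt{\mu_{i,w}} .$$

The average of the right-hand side over the $J$ free keys is at most $2T'/\sqrt J$. Fix a key that does not exceed this average, and put $c'=c(f,Y_w)$. By (11) and (2),

$$\|(c'-c)[U^w]\|\le N^m\cdot\frac{2T'}{\sqrt J}\le2T'\,2^{-n/2}<0.1$$

for large $n$. Now apply (12) at $(f,Y_w)$, as Step 1 allows. With (13) it gives

$$\|\Psi_w(f,Y_w)\|=\|c'[U^w]\|>\sqrt{1.35}-0.1>1,$$

which is impossible. Hence every stage can be completed, and $L\notin\mathrm{QPZK_E}$. Membership in SZK was shown in Section 4.1. □

PROOF OF PROPOSITION 4 (One copy). Let $D\le2^s$ be the dimension of $\mathsf A$. The entries of $\Delta$ lie in $\mathbf Q(i)$ and can be computed exactly in time $2^{O(s)}$. Within the same time bound, compute a Hermitian matrix $\Gamma_0$ over $\mathbf Q(i)$ that is within $1/(8D)$ of $2|\Delta|$ in operator norm. For instance, evaluate at $\Delta$ a rational polynomial of degree $D^{O(1)}$ that approximates the function $2|\cdot|$ on $[-1,1]$.

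Then $\mathrm{Tr}\,\Gamma_0\le5/8$. Put

$$\Gamma=\Gamma_0+\frac{1-\mathrm{Tr}\,\Gamma_0}{D}\,I .$$

We have $\Gamma\ge2|\Delta|$ and $\mathrm{Tr}\,\Gamma=1$. Since $\mathrm{Tr}\,\Delta=0$, both $\tau_0$ and $\tau_1$ are states.

Symmetric Gaussian elimination writes $\tau_e$, in time $2^{O(s)}$, as a mixture with rational weights of states $v/\|v\|$, where each $v$ has Gaussian integer entries. One component can be drawn exactly by rejection from fair bits. It remains to prepare $v/\|v\|$.

Let $h\ge0$ be the least integer with $2^h\ge\max_y(|\mathrm{Re}\,v_y|+|\mathrm{Im}\,v_y|)$. Write

$$v_y=\sum_{0\le t<2^h}\varphi(y,t),\qquad\varphi(y,t)\in\{0,\pm1,\pm i\},$$

using the first $|\mathrm{Re}\,v_y|$ values of $t$ for the real part and the next $|\mathrm{Im}\,v_y|$ for the imaginary part. The function $\varphi$ has a circuit of size polynomial in $h$ and $D$.

Prepare the uniform superposition over $(y,t)$ and measure whether $\varphi(y,t)\ne0$. If so, apply the phase $\varphi(y,t)$, apply Hadamard gates to $t$, and measure $t$. On the outcome $0$ the unnormalized state is $v/(2^h\sqrt D)$. By the choice of $h$, its squared norm is at least $1/(8D)$. Repeating until this outcome occurs takes expected time $2^{O(s)}$. □

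PROOF OF THEOREM 3. Finitely many instances can be decided by the verifier alone, so assume that $|x|$ is large. By (7), the honest prover is accepted with probability at least $(1-\delta)^2\ge(8/9)^2>2/3$.

Put $\varepsilon=10^{-3}$. On a no-instance,

$$\tfrac12\|\xi_0-\xi_1\|_1=\|\Delta\|_1^q\ge1-q2^{-|x|}\ge1-\varepsilon .$$

So there are complementary projectors $\Lambda_0,\Lambda_1$ on $\mathsf A'$ with $\|\Lambda_{1-e}\Xi_e\|^2\le\varepsilon$ for both $e$.

Consider one execution with any prover, and let $u_e$ be the probability of $\Lambda_e$ in its first message. Then $u_0+u_1=1$, and later actions of the prover do not change these numbers. Splitting the final vector according to $\Lambda_e$ and $\Lambda_{1-e}$ shows that the test for challenge $e$ succeeds with probability at most $(\sqrt{u_e}+\sqrt\varepsilon)^2$. The average over $e$ is at most

$$\tfrac12+\sqrt{2\varepsilon}+\varepsilon<0.55 .$$

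The same bound holds for the second execution conditionally on the first, and $0.55^2<1/3$.

Now take a yes-instance and any verifier, and fix $(e,e')$. The operation with which the prover answers a given challenge acts only on the prover's own space, so it commutes with the preceding action of the verifier. Hence the unnormalized final state of the verifier, on the event that its challenges are $(e,e')$, is unchanged if the prover prepares $\theta_e\otimes\theta_{e'}$ at the outset. This is the state produced in step 3 of the simulator on the same event.

Averaging over the four guesses, the unnormalized output of one attempt is exactly one quarter of the real final state. So each attempt succeeds with probability $1/4$, and the output of the first successful attempt is exact. The attempts are independent and identically distributed, with polynomial mean cost. By Wald's identity, the expected total cost is four times that mean. □
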